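\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\cp}{\mathbin{\square}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rp}{\mathbb R_{\geq0}}

\title{A Dimension-Free Bound for Vizing's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vizing's conjecture is equivalent to the inequality
$\gamma(G_1\cp\cdots\cp G_k)\geq\gamma(G_1)\cdots\gamma(G_k)$ for Cartesian
products with any number of factors. Its known approximate forms, from the
$1/2$-bound of Clark and Suen to the $2/3$-bound of Aliabadi and Krop, give
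constants that tend to zero as $k$ grows. We prove that
\[
 \gamma(G_1\cp\cdots\cp G_k)\geq\frac13\,\gamma(G_1)\cdots\gamma(G_k)
\]
for every $k$ and all finite graphs. We also determine, up to an absolute
constant, how small the ratio $\gamma(G_1\cp\cdots\cp G_k)/\prod_i\gamma(G_i)$
can be in terms of the packing-to-domination ratios of the factors. Its order
is $M/(1+\ln M)$, where $M=\prod_i(2-\rho(G_i)/\gamma(G_i))$ and $\rho$ is the
$2$-packing number. In particular, the conjectured inequality holds in full
whenever $M\geq600$. The method also gives a Vizing-type inequality with no
loss at all for a version of domination in which vertices may be left
undominated at a price.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, simple and nonempty. We write $N(v)$ and $N[v]$ for the
open and closed neighborhoods of a vertex, and $N[A]=\bigcup_{v\in A}N[v]$. A
set $A$ dominates $S$ if $S\subseteq N[A]$, and $\gamma(G)$ is the least size
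of a set dominating $V(G)$. A $2$-packing is a set of vertices with pairwise
disjoint closed neighborhoods, and $\rho(G)$ is the largest size of one. In
the Cartesian product $G_1\cp\cdots\cp G_k$, two $k$-tuples of vertices are
adjacent when they differ in exactly one coordinate and are adjacent in that
coordinate. Vizing stated his conjecture for two factors, and by induction it
is equivalent to the following.

\medskip
\noindent\textbf{Vizing's conjecture \cite{Vizing1963,Vizing1968}.}
For every $k\geq1$ and all graphs $G_1,\ldots,G_k$,
\begin{equation}
 \gamma(G_1\cp\cdots\cp G_k)\geq\prod_{i=1}^k\gamma(G_i).
 \label{eq:vizing}
\end{equation}

We refer to \cite{Survey} for background. For two factors, Clark and Suen
\cite{ClarkSuen} proved \eqref{eq:vizing} up to the constant $1/2$, and
additive improvements followed in \cite{SuenTarr,Zerbib}. Bre\v{s}ar
\cite{Bresar} showed that
\begin{equation}
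 \gamma(G\cp H)\geq\frac{2\gamma(G)-\rho(G)}3\,\gamma(H).
 \label{eq:bresar}
\end{equation}
In 2026, Steiner \cite{Steiner} raised the universal constant to
$(5+\sqrt{73})/24$, and Aliabadi and Krop \cite{AK} raised it to $2/3$.

Unlike the conjecture, these bounds deteriorate under iteration. For $k$
factors, the theorem of \cite{AK} gives the constant $(2/3)^{k-1}$. Choudhary,
Margulies and Hicks \cite{CMH} carried out the Clark--Suen count in all
coordinates at once and obtained the constant $1/k$ for total domination. The
same count gives $1/k$ for ordinary domination (Remark~\ref{rem:CS}). For
total domination $1/k$ is best possible: the total domination number of $K_2$
is $2$, while that of the $k$-cube is $2^k/k$ when $k$ is a power of two. To
our knowledge, it was not known whether \eqref{eq:vizing} holds up to any
absolute constant.

\medskip
\noindent\textbf{Main results.}
We show that it does.

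\begin{theorem}\label{thm:third}
For every $k\geq1$ and all graphs $G_1,\ldots,G_k$,
\[
 \gamma(G_1\cp\cdots\cp G_k)\geq\frac13\prod_{i=1}^k\gamma(G_i).
\]
\end{theorem}

A factor with $\rho(G)=\gamma(G)$ causes no loss, by the classical bound
$\gamma(G\cp H)\geq\rho(G)\gamma(H)$. One might therefore expect the worst
products to be those with many factors for which $\rho$ is much smaller than
$\gamma$. The opposite is true. In a long product each factor contributes
essentially the full numerator $2\gamma-\rho$ of \eqref{eq:bresar}, and the
denominators are replaced by a single logarithm.

\begin{theorem}\label{thm:growth}
Let $G_1,\ldots,G_k$ be graphs and put
$M:=\prod_{i=1}^k\bigl(2-\rho(G_i)/\gamma(G_i)\bigr)$. Then
\[
 \gamma(G_1\cp\cdots\cp G_k)\geq\frac{M}{17+88\ln M}\prod_{i=1}^k\gamma(G_i).
\]
\end{theorem}

This is best possible up to an absolute constant, for every $k$ and all
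limiting values of the ratios $\rho(G_i)/\gamma(G_i)$
(Proposition~\ref{prop:sharp}).

To make an induction on $k$ work, we allow vertices to remain undominated at a
price. For real $t\geq1$, define the \emph{penalized domination number}
\[
 \pi_t(G):=\min_{A\subseteq V(G)}\bigl(t|A|+|V(G)\setminus N[A]|\bigr).
\]
Then $\pi_1=\gamma$, and $\pi_2$ is the Roman domination number \cite{Roman}.
Vizing's conjecture is the case $t=1$ of inequality \eqref{eq:lossless} below.

\begin{theorem}\label{thm:penalized}
For all graphs $G$ and $H$,
\begin{align}
 \pi_t(H\cp G)&\geq\pi_t(H)\,\gamma(G)
 &&\text{if }t\geq5,\label{eq:lossless}\\
 \pi_t(H\cp G)&\geq\pi_t(H)\left(2\gamma(G)-\rho(G)
 -\frac{22(\gamma(G)-\rho(G))}{t+5}\right)
 &&\text{if }t\geq17.\label{eq:gain}
\end{align}
\end{theorem}

The closest earlier results we know concern $t=2$. Wu \cite{Wu} proved
$\pi_2(H\cp G)\geq\gamma(H)\gamma(G)$, and Yero and
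Rodr\'iguez-Vel\'azquez \cite{Yero} proved
$\pi_2(H\cp G)\geq\frac23\pi_2(H)\gamma(G)$. Neither can be iterated without
loss.

Our theorems give the conjectured inequality itself in several situations.
Here $\gamma_f$ is the fractional domination number.

\begin{corollary}\label{cor:exact}
Inequality \eqref{eq:vizing} holds under each of the following conditions,
with no assumption on the factors that are not mentioned.
\begin{enumerate}
\item[(a)] $M\geq600$. For instance, it suffices that sixteen of the factors
satisfy $\rho\leq\gamma/2$.
\item[(b)] $\pi_5(G_1)=5\gamma(G_1)$. For instance, it suffices that
$G_1=K_5$.
\item[(c)] $\gamma_f(G_1)\leq\gamma(G_1)/20$ and
$\rho(G_2)\leq\gamma(G_2)/2$. For instance, it suffices that two of the
factors satisfy $\gamma\geq20\gamma_f$.
\end{enumerate}
\end{corollary}

By (b), $\gamma(G\cp H\cp K_5)\geq\gamma(G)\gamma(H)$ for all $G$ and $H$.
Bre\v{s}ar, Henning and Rall \cite{Rainbow} asked, in the language of rainbow
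domination, for this inequality with $K_2$ in place of $K_5$, and Tout
\cite{Tout} proved that version up to the constant $2/3$.

Theorem~\ref{thm:third} improves the known universal constant for every
$k\geq4$. For $k=2$ and $k=3$, the constants $2/3$ and $4/9$ supplied by
\cite{AK} are larger, and we do not improve them.

The proofs start from the Clark--Suen projection, as used in
\cite{Bresar,Steiner,AK}. That argument partitions one factor into cells and
charges each dominating vertex twice: once for the cell containing it, and
once for the cells it helps to dominate from outside. We replace the partition
by a weighted family of arbitrary subsets, chosen so that a vertex pays the
second charge only in proportion to a discount on the first. Discounts
multiply across the factors, whereas second charges add, so the total stays
bounded. The weighted family comes from linear programming duality and a
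random covering argument.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains notation and the random covering lemma.
Section~\ref{sec:cells} introduces cell systems and proves the estimates
needed to construct them. The results above are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:limits} shows that
Theorem~\ref{thm:growth} is sharp and discusses the constants.

\section{Preliminaries}\label{sec:prelim}

For a real function $f$ on a finite set, $f(S)$ means $\sum_{v\in S}f(v)$. For
$S\subseteq V(G)$, the least size of a subset of $V(G)$ dominating $S$ is
denoted by $\gamma_G(S)$. We write
\[
 \partial A:=N[A]\setminus A.
\]
A \emph{cover} of $G$ is a pair $(A,X)$ of vertex sets with
$N[A]\cup X=V(G)$. Thus $\pi_t(G)$ is the minimum of $t|A|+|X|$ over all
covers, and
\begin{equation}
 \pi_t(K_1)=1,\qquad \pi_t(G)\leq t\gamma(G).
 \label{eq:pi-basic}
\end{equation}
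The number $\gamma_f(G)$ is the minimum of $f(V(G))$ over all
$f:V(G)\to\Rp$ with $f(N[v])\geq1$ for every $v$. It satisfies
$\rho(G)\leq\gamma_f(G)\leq\gamma(G)$.

We shall build dominating sets by choosing vertices at random and then
repairing what is left undominated, a standard technique (see
\cite{AlonSpencer}). Its simplest form gives the following estimate, which is
needed only for Corollary~\ref{cor:exact}(c).

\begin{lemma}\label{lem:fractional}
For every graph $G$ and every $t\geq1$, we have
$\pi_t(G)\geq t\bigl(\gamma(G)-\gamma_f(G)\ln t\bigr)$.
\end{lemma}

\begin{proof}
Let $f$ attain $\gamma_f(G)$, and let $(A,X)$ be a cover. Put each vertex $v$
into a set $S$ independently with probability $1-t^{-f(v)}\leq f(v)\ln t$. Each
vertex lies outside $N[S]$ with probability at most $1/t$. Since
$A\cup S\cup(X\setminus N[S])$ dominates $G$, taking expectations gives
$\gamma(G)\leq|A|+\gamma_f(G)\ln t+|X|/t$.
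\end{proof}

The next lemma bounds the probability that a whole set fails to be covered.
The bound does not depend on the number of elements of the set, only on their
weights.

\begin{lemma}[Random covering]\label{lem:random}
Let $Q$ be a finite set, and let $(E_i)_{i\in I}$ be a finite family of sets
with weights $\mu_i\geq0$. Suppose that $\kappa\in\mathbb R$ and $a:Q\to\Rp$
satisfy
\[
 m(R):=\sum_{i:\,R\subseteq E_i}\mu_i\geq\kappa-a(R)
 \qquad\text{for every nonempty }R\subseteq Q.
\]
Let $\tau\geq0$, and select each $i$ independently with probability
$1-e^{-\tau\mu_i}$. Then the probability that the selected sets do not cover
$Q$ is at most
\[
 e^{-\kappa\tau}\Bigl(1+\sum_{g\in Q}\bigl(e^{\tau a(g)}-1\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Give each $i$ an independent Poisson clock of rate $\mu_i$, and select $i$ if
its clock rings by time $\tau$. Let $R_s$ be the set of elements of $Q$ lying
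in no $E_i$ whose clock has rung by time $s$, and put
$F(s):=\PP(R_s\neq\varnothing)$. The process $R_s$ is a finite Markov chain.
The state $\varnothing$ is absorbing, and it is entered from a nonempty state
$R$ at rate $m(R)$. Hence
\[
 F'(s)=-\sum_{R\neq\varnothing}\PP(R_s=R)\,m(R)
 \leq-\kappa F(s)+\sum_{g\in Q}a(g)\,\PP(g\in R_s).
\]
Moreover, $\PP(g\in R_s)=e^{-s\,m(\{g\})}\leq e^{-s(\kappa-a(g))}$. Therefore
\[
 \bigl(e^{\kappa s}F(s)\bigr)'\leq\sum_{g\in Q}a(g)e^{sa(g)}.
\]
Integrate over $[0,\tau]$ and use $F(0)\leq1$.
\end{proof}

We always take $\tau=\ln9$. Two elementary inequalities go with this choice:
\begin{align}
 9^x-1&\leq4x &&\text{for }0\leq x\leq\tfrac12,\label{eq:small}\\
 9^{x-1}&\leq\tfrac x2\bigl(1+9^{x-1}\bigr)
 &&\text{for }\tfrac12\leq x\leq1.\label{eq:large}
\end{align}
The first follows from convexity, since equality holds at both ends. With
$z=1-x$, the second is equivalent to
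\[
 z\leq\frac{1-9^{-z}}{1+9^{-z}}=\tanh(z\ln3)\qquad(0\leq z\leq\tfrac12).
\]
This follows from concavity, again with equality at both ends.

\section{The cell framework}\label{sec:cells}

Fix a graph $G$ and write $V=V(G)$. A \emph{cell system} on $G$ is a triple
$(\lambda,p,c)$, consisting of a weight $\lambda_Q\geq0$ for each
$Q\subseteq V$ and two functions $p,c:V\to\Rp$, such that
\begin{equation}
 \sum_{Q\ni g}\lambda_Q\leq p(g)\quad\text{for all }g\in V,
 \qquad
 \sum_{Q\subseteq\partial A}\lambda_Q\leq c(A)
 \quad\text{for all }A\subseteq V.
 \label{eq:system}
\end{equation}
Its \emph{value} is $|\lambda|:=\sum_Q\lambda_Q$. The second condition limits
the cells that can be dominated from outside. A condition of this kind, for
disjoint unweighted cells, underlies the fair receptions of Bre\v{s}ar and
Rall \cite{Fair}.

The first lemma is a weighted form of the projection argument of
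\cite{ClarkSuen}.

\begin{lemma}[Adding a factor]\label{lem:product}
Let $H$ be a graph, and let $\alpha,w:V(H)\to\Rp$ satisfy
$\alpha(A)+w(X)\geq\Gamma$ for every cover $(A,X)$ of $H$. Given a cell system
$(\lambda,p,c)$ on $G$, put
\[
 \alpha'(h,g):=\alpha(h)p(g)+w(h)c(g),\qquad w'(h,g):=w(h)p(g).
\]
Then $\alpha'(D)+w'(Y)\geq\Gamma|\lambda|$ for every cover $(D,Y)$ of
$H\cp G$.
\end{lemma}

\begin{proof}
For $h\in V(H)$, let $D_h:=\{g:(h,g)\in D\}$ and $Y_h:=\{g:(h,g)\in Y\}$. For
$Q\subseteq V$, let
\[
 A_Q:=\{h:D_h\cap Q\neq\varnothing\},\qquad
 X_Q:=\{h:Y_h\cap Q\neq\varnothing\text{ or }Q\subseteq\partial D_h\}.
\]
We claim that $(A_Q,X_Q)$ is a cover of $H$. Let $h\notin A_Q\cup X_Q$. There
is a vertex $g\in Q\setminus\partial D_h$, and it belongs to neither $D_h$ nor
$Y_h$. Thus $(h,g)\notin Y$ and $g\notin N[D_h]$. So $(h,g)$ is dominated by
some $(h',g)\in D$ with $h'$ adjacent to $h$. As $h'\in A_Q$, the claim
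follows.

Now multiply $\Gamma\leq\alpha(A_Q)+w(X_Q)$ by $\lambda_Q$ and sum over $Q$.
By \eqref{eq:system},
\[
 \Gamma|\lambda|\leq\sum_{h\in V(H)}
 \Bigl(\alpha(h)p(D_h)+w(h)\bigl(p(Y_h)+c(D_h)\bigr)\Bigr)
 =\alpha'(D)+w'(Y).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:CS}
Partition $V$ into $\gamma(G)$ parts, each inside a closed neighborhood, and
give each part weight $1$. If $\partial A$ contains $j$ parts, then
$\gamma(G)\leq|A|+\gamma(G)-j$, so $j\leq|A|$. This is a cell system of value
$\gamma(G)$ with $p\equiv c\equiv1$. Starting from $H=G_1$ and
$\alpha\equiv w\equiv1$, each application of Lemma~\ref{lem:product} increases
$\alpha$ by $1$. This recovers the Clark--Suen bound, and the constant $1/k$
for $k$ factors.
\end{remark}

To stop this growth we need cell systems in which $c(g)$ is at most a constant
multiple of $1-p(g)$. We obtain them by duality, so we study the feasible
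solutions of the dual linear program.

\begin{setting}\label{set:dual}
Let $b:V\to\Rp$, and let $\mu_A\geq0$ for $A\subseteq V$. Assume that
\begin{equation}
 b(Q)+\sum_{A:\,Q\subseteq\partial A}\mu_A\geq1
 \qquad\text{for every }Q\subseteq V.
 \label{eq:dual}
\end{equation}
For $g\in V$, put
\[
 y(g):=\sum_{A\ni g}\mu_A,\qquad
 \phi(g):=\max\Bigl\{b(g),\ \tfrac12b(g)+\tfrac52y(g)\Bigr\}.
\]
Call $g$ \emph{light} if $b(g)\leq1/2$, and \emph{heavy} otherwise. Select
each $A\subseteq V$ independently with probability $1-9^{-\mu_A}$, and let $S$
be the union of the selected sets. Then $\partial A\subseteq N[S]$ for every
selected $A$, and
\begin{equation}
 \PP(g\in S)=1-9^{-y(g)}\leq y(g)\ln9.
 \label{eq:selected}
\end{equation}
\end{setting}

The four remaining lemmas of this section are stated in
Setting~\ref{set:dual}.

\begin{lemma}[Light vertices]\label{lem:light}
Let $Z\subseteq V$, and let $W\subseteq V\setminus N[Z]$ consist of light
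vertices. There is a random set $T\supseteq S\setminus Z$ that always
dominates $W$ and satisfies
\[
 \gamma_G(W)\leq\EE|T|\leq\tfrac12b(W)+\tfrac52y(V\setminus Z).
\]
\end{lemma}

\begin{proof}
Let $s:=\gamma_G(W)$. Partition $W$ into sets $Q_1,\ldots,Q_s$ with
$Q_i\subseteq N[v_i]$ for some $v_i\in V$, and put
\[
 T:=(S\setminus Z)\cup\{v_i:Q_i\not\subseteq N[S]\}.
\]
No vertex of $Z$ dominates a vertex of $W$, so $T$ dominates $W$. In
particular, $s\leq\EE|T|$.

By \eqref{eq:dual}, Lemma~\ref{lem:random} applies to $Q_i$ and the sets
$\partial A$, with $\kappa=1$ and $a=b$. Together with \eqref{eq:small}, it
gives $\PP(Q_i\not\subseteq N[S])\leq(1+4b(Q_i))/9$. Hence, by
\eqref{eq:selected},
\[
 \EE|T|\leq y(V\setminus Z)\ln9+\frac s9+\frac49b(W).
\]
Substituting $s\leq\EE|T|$ and rearranging, we get
$\EE|T|\leq\frac12b(W)+\frac98(\ln9)\,y(V\setminus Z)$. Finally,
$\frac98\ln9<\frac98\cdot2.2<\frac52$.
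\end{proof}

\begin{lemma}[Heavy vertices]\label{lem:heavy}
Let $Q\subseteq V$ contain exactly one heavy vertex $g$. Then
\[
 \PP\bigl(g\in S\text{ or }Q\not\subseteq N[S]\bigr)
 \leq\phi(g)+\tfrac12b(Q\setminus\{g\}).
\]
\end{lemma}

\begin{proof}
Write $x=b(g)$ and $\eta=y(g)$. If $x\geq1$ or $\eta\geq x$, then
$\phi(g)\geq1$ and there is nothing to prove. So assume $\eta<x<1$, and put
$u:=9^{x-1}\in(0,1)$.

Condition on the event $g\notin S$, which has probability $9^{-\eta}$. The
sets $A$ not containing $g$ are still selected independently with their
original probabilities. Let $R\subseteq Q$. If $g\in R$, then no set $A$ with
$R\subseteq\partial A$ contains $g$. If $g\notin R$, then discarding the sets
containing $g$ removes weight at most $\eta$. By \eqref{eq:dual}, in both cases
\[
 \sum_{A:\,g\notin A,\ R\subseteq\partial A}\mu_A\geq(1-\eta)-a(R),
\]
where $a(g):=x-\eta\geq0$ and $a:=b$ on $Q\setminus\{g\}$. Thus
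Lemma~\ref{lem:random} and \eqref{eq:small} give
\[
 \PP\bigl(Q\not\subseteq N[S]\bigm|g\notin S\bigr)
 \leq9^{\eta-1}\bigl(9^{x-\eta}+4b(Q\setminus\{g\})\bigr)
 =u+9^{\eta}\cdot\tfrac49b(Q\setminus\{g\}).
\]
The probability in the statement is therefore at most
\[
 1-9^{-\eta}+9^{-\eta}u+\tfrac49b(Q\setminus\{g\})
 =u+(1-u)(1-9^{-\eta})+\tfrac49b(Q\setminus\{g\}).
\]
By \eqref{eq:large}, $u\leq ux+(1-u)x/2$. Also $1-9^{-\eta}\leq\frac52\eta$.
Consequently,
\[
 u+(1-u)(1-9^{-\eta})
 \leq ux+(1-u)\Bigl(\frac x2+\frac52\eta\Bigr)\leq\phi(g).\qedhere
\]
\end{proof}

We can now prove the two dual estimates.

\begin{lemma}[First estimate]\label{lem:first}
We have $\phi(V)\geq\gamma(G)$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of heavy vertices, and let $W:=V\setminus N[Z]$. Partition
$N[Z]$ into sets $Q_g$, $g\in Z$, with $Q_g\subseteq N[g]$ and
$Q_g\cap Z=\{g\}$. Let $T$ be given by Lemma~\ref{lem:light}, and put
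\[
 Z':=\{g\in Z:g\in S\text{ or }Q_g\not\subseteq N[S]\}.
\]
The set $T\cup Z'$ contains $S$. It therefore dominates each $Q_g$, whether or
not $g\in Z'$, and it also dominates $W$. By Lemmas~\ref{lem:light} and
\ref{lem:heavy},
\begin{align*}
 \gamma(G)\leq\EE|T|+\EE|Z'|
 &\leq\tfrac12b(W)+\tfrac52y(V\setminus Z)
 +\phi(Z)+\tfrac12b(N[Z]\setminus Z)\\
 &=\phi(Z)+\sum_{g\notin Z}\bigl(\tfrac12b(g)+\tfrac52y(g)\bigr)
 \leq\phi(V).\qedhere
\end{align*}
\end{proof}

The second estimate uses the pairing argument of Bre\v{s}ar \cite{Bresar},
preceded by a greedy step similar to one in \cite{Steiner}.

\begin{lemma}[Second estimate]\label{lem:second}
Let $t\geq17$, and suppose that $y(g)\leq b(g)/t$ for all $g\in V$. Then
\[
 b(V)\geq2\gamma(G)-\rho(G)-\frac{22(\gamma(G)-\rho(G))}{t+5}.
\]
\end{lemma}

\begin{proof}
We dominate $G$ in three steps. Start with $R=V$. While some $v\in V$
satisfies $b(N[v]\cap R)\geq2$, choose $v$ and delete $N[v]$ from $R$. When
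this stops, we have dominated $V\setminus R$ with at most $b(V\setminus R)/2$
vertices, and
\begin{equation}
 b(N[v]\cap R)<2\qquad\text{for every }v\in V.
 \label{eq:greedy}
\end{equation}

Next, let $Z$ be the set of heavy vertices in $R$. Take a maximal collection
of disjoint pairs in $Z$ such that the two vertices of each pair have
intersecting closed neighborhoods. The set $P$ of unpaired vertices of $Z$ is
a $2$-packing. One vertex for each pair, together with $P$, dominates
$Z\cup N[P]$. This uses at most $(|Z|+|P|)/2$ vertices.

Finally, $W:=R\setminus(Z\cup N[P])$ consists of light vertices.
Lemma~\ref{lem:light}, with $P$ in the role of $Z$, gives
$\gamma_G(W)\leq\frac12b(W)+\frac52y(V\setminus P)$.

Put
\[
 B:=b(V),\qquad\beta:=b(V\setminus P),\qquad
 \Delta:=\sum_{g\in Z}\max\{1-b(g),0\}.
\]
The sets $V\setminus R$, $Z$ and $W$ are disjoint, $|Z|\leq b(Z)+\Delta$, and
$y(V\setminus P)\leq\beta/t$. The three steps therefore give
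\begin{equation}
 2\gamma(G)\leq B+|P|+\Delta+\frac{5\beta}t.
 \label{eq:three-steps}
\end{equation}

To bound $\Delta$, take $Q=\{g\}$ in \eqref{eq:dual}. Every $A$ with
$g\in\partial A$ contains a neighbor of $g$, so $1-b(g)\leq y(N(g))$. Hence
\[
 \Delta\leq\sum_{g\in Z}y(N(g))\leq\frac1t\sum_{v\in V}b(v)\,|N(v)\cap Z|.
\]
By \eqref{eq:greedy}, $|N(v)\cap Z|\leq3$ for every $v$, so the vertices
outside $P$ contribute at most $3\beta$ to the last sum. If $v\in P$ has a
neighbor in $Z$, then \eqref{eq:greedy} gives $b(v)<3/2$. The sets
$N(v)\cap Z$ with $v\in P$ are disjoint subsets of $Z\setminus P$, and
$|Z\setminus P|\leq2\beta$. So the vertices of $P$ also contribute at most
$3\beta$. Thus $\Delta\leq6\beta/t$.

Since $b(P)\geq|P|-\Delta$, we have $\beta\leq B-|P|+6\beta/t$, that is,
$\beta/t\leq(B-|P|)/(t-6)$. Now \eqref{eq:three-steps} yields
\[
 2\gamma(G)\leq B+|P|+\frac{11(B-|P|)}{t-6}.
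\]
As $t\geq17$, the right-hand side is nondecreasing in $|P|$, and we may
replace $|P|$ by $\rho(G)$. This gives
\[
 2(\gamma(G)-\rho(G))\leq\frac{t+5}{t-6}\,(B-\rho(G)),
\]
which rearranges to the assertion.
\end{proof}

\section{Proofs of Theorems~\ref{thm:third}, \ref{thm:growth} and
\ref{thm:penalized}}\label{sec:proofs}

\begin{proposition}\label{prop:systems}
Let $G$ be a graph.
\begin{enumerate}
\item[(i)] There are a function $\theta:V(G)\to[0,1]$ and a cell system on $G$
of value at least $\gamma(G)$ with $p=1-\frac12\theta$ and $c=\frac52\theta$.
\item[(ii)] For each $t\geq17$, there is a cell system on $G$ with $p=1-c/t$
whose value is at least
\[
 2\gamma(G)-\rho(G)-\frac{22(\gamma(G)-\rho(G))}{t+5}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), maximize $|\lambda|$ over $\lambda,\theta\geq0$ subject to
\[
 \sum_{Q\ni g}\lambda_Q+\tfrac12\theta(g)\leq1,\qquad
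 \sum_{Q\subseteq\partial A}\lambda_Q-\tfrac52\theta(A)\leq0,\qquad
 \theta(g)\leq1,
\]
for all $g\in V$ and $A\subseteq V$. The zero solution is feasible. The
program is bounded, because $A=\varnothing$ forces $\lambda_\varnothing=0$ and
every other $\lambda_Q$ is at most $1$. Attach nonnegative dual variables
$b(g)$, $\mu_A$ and $z(g)$ to the three families of constraints. The dual
program minimizes $b(V)+z(V)$ subject to \eqref{eq:dual} and
\[
 \tfrac12b(g)-\tfrac52y(g)+z(g)\geq0\qquad(g\in V).
\]
Every feasible dual solution thus has $b(g)+z(g)\geq\phi(g)$ for all $g$. By
Lemma~\ref{lem:first} its value is at least $\gamma(G)$, and strong duality
gives (i).

For (ii), maximize $|\lambda|$ over $\lambda,c\geq0$ subject to
\[
 \sum_{Q\ni g}\lambda_Q+\frac{c(g)}t\leq1,\qquad
 \sum_{Q\subseteq\partial A}\lambda_Q-c(A)\leq0.
\]
This program is again feasible and bounded. Its dual minimizes $b(V)$ over
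$b,\mu\geq0$ subject to \eqref{eq:dual} and $y(g)\leq b(g)/t$ for all $g$.
Apply Lemma~\ref{lem:second} and strong duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
On each $G_i$, take the cell system of Proposition~\ref{prop:systems}(i), with
its function $\theta_i$. Start with $H=K_1$ and $\alpha=w=\Gamma=1$, and apply
Lemma~\ref{lem:product} once for each factor. If $D$ dominates
$G_1\cp\cdots\cp G_k$, then $(D,\varnothing)$ is a cover, so the resulting
function $\alpha$ satisfies
\[
 \alpha(D)\geq\prod_{i=1}^k\gamma(G_i).
\]
Fix a vertex $(g_1,\ldots,g_k)$ and write $s_i=\theta_i(g_i)\in[0,1]$. By
induction on $k$, we have $w(g_1,\ldots,g_k)=\prod_j(1-s_j/2)$ and
\[
 \alpha(g_1,\ldots,g_k)=\prod_{j=1}^k\Bigl(1-\frac{s_j}2\Bigr)
 +\sum_{i=1}^k\frac{5s_i}2\prod_{j\neq i}\Bigl(1-\frac{s_j}2\Bigr).
\]
This expression is affine in each $s_i$, so its maximum on $[0,1]^k$ is
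attained on $\{0,1\}^k$. At a point with exactly $m$ coordinates equal to $1$,
its value is
\[
 \frac{1+5m}{2^m}\leq3.
\]
Hence $\alpha(D)\leq3|D|$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:penalized}]
Apply Lemma~\ref{lem:product} with $\alpha\equiv t$, $w\equiv1$ and
$\Gamma=\pi_t(H)$. If a cell system satisfies $tp+c\leq t$, then
$\alpha'\leq t$ and $w'\leq1$, and so $\pi_t(H\cp G)\geq\pi_t(H)|\lambda|$.
The system of Proposition~\ref{prop:systems}(i) satisfies this condition for
$t\geq5$, which proves \eqref{eq:lossless}. The system of
Proposition~\ref{prop:systems}(ii) satisfies it with equality, which proves
\eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Put $x_i:=\rho(G_i)/\gamma(G_i)$, $q_i:=(1-x_i)/(2-x_i)$ and $L:=\ln M$. Then
$0\leq q_i\leq1/2$ and $\ln(2-x_i)=-\ln(1-q_i)$, so
\begin{equation}
 \sum_iq_i\leq L\leq2\sum_iq_i.
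 \label{eq:q}
\end{equation}
Let $t:=17+44L$. Apply \eqref{eq:gain} $k$ times, starting from $K_1$. By
\eqref{eq:pi-basic} and \eqref{eq:q},
\[
 \frac{t\,\gamma(G_1\cp\cdots\cp G_k)}{\prod_i\gamma(G_i)}
 \geq M\prod_{i=1}^k\Bigl(1-\frac{22q_i}{t+5}\Bigr)
 \geq M\Bigl(1-\frac{22L}{t+5}\Bigr)=M\,\frac{1+L}{1+2L}.
\]
It remains to observe that $(17+44L)(1+2L)\leq(17+88L)(1+L)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
For (a), the function $M-88\ln M$ is increasing for $M\geq88$, and it exceeds
$17$ at $M=600$ because $\ln600<6.4$. So Theorem~\ref{thm:growth} gives
\eqref{eq:vizing}. Every term in the product defining $M$ is at least $1$, and
$(3/2)^{16}>600$.

For (b), inequalities \eqref{eq:pi-basic} and \eqref{eq:lossless} give
\[
 5\gamma(G_1\cp\cdots\cp G_k)\geq\pi_5(G_1)\prod_{i\geq2}\gamma(G_i),
\]
and $\pi_5(K_5)=5$.

For (c), take $t=105$. Since $\ln105<5$, Lemma~\ref{lem:fractional} gives
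$\pi_t(G_1)\geq\frac34t\gamma(G_1)$. By \eqref{eq:gain}, adding the factor
$G_2$ multiplies $\pi_t$ by at least
\[
 \gamma(G_2)+\tfrac45(\gamma(G_2)-\rho(G_2))\geq\tfrac75\gamma(G_2).
\]
By \eqref{eq:lossless}, each further factor $G_i$ multiplies it by at least
$\gamma(G_i)$. Now use \eqref{eq:pi-basic} and $\frac34\cdot\frac75>1$. The
last assertion of (c) follows from $\rho\leq\gamma_f$.
\end{proof}

\section{Limits of the method}\label{sec:limits}

Both the term $M$ and the logarithm in Theorem~\ref{thm:growth} are of the
correct order.

\begin{proposition}\label{prop:sharp}
Let $k\geq1$, let $x_1,\ldots,x_k\in[0,1]$, and put $M:=\prod_i(2-x_i)$. There
are graphs $G_i=G_i(m)$ such that $\rho(G_i)/\gamma(G_i)\to x_i$ as
$m\to\infty$ and
\[
 \limsup_{m\to\infty}
 \frac{\gamma(G_1\cp\cdots\cp G_k)}{\prod_i\gamma(G_i)}
 \leq\frac{4M}{1+\ln M}.
\]
\end{proposition}

\begin{proof}
Put $n_i:=\lceil(1-x_i)m^k\rceil$ and $r_i:=\lceil x_im^{k+1}\rceil$. The
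\emph{core} of $G_i$ consists of $r_i$ isolated vertices and $n_i$ disjoint
\emph{blocks}, each of which is a perfect matching on $2m$ vertices. For every
two vertices in the same block, add a new vertex adjacent to both. Then add a
vertex $z_i$ adjacent to all the new vertices. This defines $G_i$.

Every closed neighborhood contains at most two block vertices, so
$\gamma(G_i)\geq r_i+n_im$. Taking the isolated vertices, one end of each
matching edge, and $z_i$ shows that $\gamma(G_i)\leq r_i+n_im+1$. A
$2$-packing contains at most one vertex of each block and at most one vertex
of $N[z_i]$, so $r_i\leq\rho(G_i)\leq r_i+n_i+1$. Hence
\[
 \gamma(G_i)=(1+o(1))m^{k+1},\qquad
 \rho(G_i)=(x_i+o(1))m^{k+1},\qquad |V(G_i)|=O(m^{k+2}).
\]

To dominate the product, first take all vertices whose $i$th coordinate is
$z_i$ for some $i$. There are $O(m^{(k+2)(k-1)})=o(m^{k(k+1)})$ of them, and
they dominate everything outside the product of the cores.

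The product of the cores is a disjoint union of hypercubes, with
$\prod_{i\in I}(n_im)\prod_{i\notin I}r_i$ cubes of dimension $|I|$ for each
$I\subseteq\{1,\ldots,k\}$. The $j$-cube has a dominating set of size at most
$2^{j+1}/(j+1)$. Indeed, if $h$ is the largest integer with $2^h-1\leq j$,
then a perfect Hamming code in the first $2^h-1$ coordinates gives a
dominating set of density $2^{-h}\leq2/(j+1)$.

Write $q_i=(1-x_i)/(2-x_i)$ and $L=\ln M$. The upper limit in the statement is
therefore at most
\begin{align*}
 \sum_I\frac2{|I|+1}\prod_{i\in I}2(1-x_i)\prod_{i\notin I}x_i
 &=2\int_0^1\prod_{i=1}^k\bigl(x_i+2(1-x_i)(1-s)\bigr)\,ds\\
 &=2M\int_0^1\prod_{i=1}^k(1-2q_is)\,ds
 \leq2M\int_0^1e^{-Ls}\,ds,
\end{align*}
where the last step uses \eqref{eq:q}. The final integral $J$ satisfies
$J\leq1$ and $LJ\leq1$, so $J\leq2/(1+L)$.
\end{proof}

\begin{remark}\label{rem:digraphs}
The proofs of Theorem~\ref{thm:third} and of \eqref{eq:lossless} never use the
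symmetry of adjacency. They apply to digraphs, with $N[v]$ read as the closed
out-neighborhood. The directed triangle $C$ has $\gamma(C)=2$, while the three
diagonal vertices dominate $C\cp C$. For $1\leq t<2$ we have $\pi_t(C)=t+1$,
and so
\[
 \pi_t(C\cp C)\leq3t<2(t+1)=\pi_t(C)\gamma(C).
\]
Thus an argument that is valid for digraphs cannot raise the constant in
Theorem~\ref{thm:third} above $3/4$, nor prove \eqref{eq:lossless} for any
$t<2$.
\end{remark}

\medskip
\noindent\textbf{Concluding remarks.}
We have not decided Vizing's conjecture. Our results show that
\eqref{eq:vizing} cannot fail by a factor larger than $3$, and that it cannot
fail at all unless the total packing deficiency
$\sum_i(1-\rho(G_i)/\gamma(G_i))$ is bounded by an absolute constant, however
many factors there are.

The choice $\tau=\ln9$ was made to keep the calculations short, and we do not
expect the constants $1/3$ and $5$ to be optimal. A natural next question is
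whether \eqref{eq:lossless} holds for undirected graphs at $t=2$, that is, for
Roman domination. By \eqref{eq:pi-basic}, this would extend the Clark--Suen
constant $1/2$ to any number of factors.

\end{document}
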